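# Sharp Topological Transition in a Percolating Long-Range Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Su-Schrieffer-Heeger chain whose bonds of length $r$ are present with probability $p/r^\alpha$ was found numerically to pass from trivial to topological behavior through crossovers. We prove that the infinite chain has a sharp transition. An order parameter built from the bulk density of states is positive exactly when the half-infinite chain has a zero mode. For $1<\alpha<2$, a topological phase exists if and only if the graph has oriented percolation. When the two hoppings have opposite signs there is a single critical line. It equals the mean-field line for small $\alpha$ and large enough $p$, and differs from it for all $3/2<\alpha<2$. When the signs agree, dilution creates a topological phase that mean-field theory misses, and we find its boundary asymptotically as $\alpha\to1$.

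***Introduction:*** Removing bonds at random drives a transition that depends on connectivity alone. In one dimension this requires long bonds. If a bond of length $r$ is present with probability $p/r^\alpha$, an infinite cluster can form at $p<1$ only when $\alpha<2$ [1,2]. The response of topological phases to such geometry has been studied numerically for Chern insulators [3], and by Mondal, Pachhal and Agarwala (MPA) [4] for the long-range (LR) Su-Schrieffer-Heeger (SSH) chain.

MPA combined diagonalization of chains of about a hundred cells with a mean-field Hamiltonian. They placed the onset of zero modes on the mean-field lines and a crossover of the polarization at $p^*=1/\zeta(\alpha)$. They named the region in between the fractured topological region (FTR). They saw no thermodynamic transition and asked for better topological markers. The rigorous bulk-edge theory of disordered chiral chains [5] does not apply to their model, because it assumes short-range hopping and a mobility gap.

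Here we ask whether this chain has distinct phases at infinite size, and where their boundary lies. We answer with four theorems, all proved in the Supplemental Material (SM).

***Bond-diluted LR-SSH chain:*** The single-particle Hamiltonian of Ref. [4] is

$$H=v\sum_n|n,B\rangle\langle n,A|+w\sum_{n<m}\xi_{nm}|n,B\rangle\langle m,A|+\text{h.c.}\tag{1}$$

Here $v\ne0$ and $w$ are real. The $\xi_{nm}\in\{0,1\}$ are independent, with mean $p_{m-n}$, where $p_r=p/r^\alpha$, $0<p\le1$ and $\alpha>1$. A cell has on average $c=p\zeta(\alpha)$ bonds to its right. The mean-field lines of Ref. [4] are

$$w/v=-1/c,\qquad w/v=1/\big(p\,|\mathrm{Li}_\alpha(-1)|\big).\tag{2}$$

An *oriented path* follows present bonds from left to right. Let $\theta$ be the probability that an infinite oriented path starts at a given cell. Let $\vec p_c(\alpha)$ be the threshold for $\theta>0$.

We use one edge marker and one bulk marker. The edge marker $\nu$ is the number of linearly independent normalizable zero-energy states of the half-infinite chain $n\ge1$. The bulk marker is

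$$\Lambda=\int\ln|E/v|\;d\mathcal N(E),\tag{3}$$

where $\mathcal N$ is the normalized, disorder-averaged density of states at $L\to\infty$. In the clean SSH chain, $\nu$ is the winding number and $\Lambda=\max(0,\ln|w/v|)$. We write $E_{\min}$ for the smallest positive level of an open chain of $L$ cells.

***Results and Phase diagram:*** The two markers agree without any assumption of a gap or of localization.

**Theorem 1.** *The number $\nu\in\{0,1,\dots,\infty\}$ is almost surely constant, and $\Lambda>0$ if and only if $\nu\ge1$. Moreover,*
$$\Lambda\ge\limsup_{L\to\infty}L^{-1}\,\mathbb E\ln(|v|/E_{\min})\ge0 .$$

We call the chain *trivial* if $\nu=\Lambda=0$, and *topological* otherwise. In every case where we prove that it is topological, we also prove that

$$\Pr\big(E_{\min}\le|v|e^{-\kappa L}\big)\to1\quad\text{for some }\kappa>0.\tag{4}$$

**Theorem 2.** *Let $1<\alpha<2$. There is $g_c(p,\alpha)\in[1/c,\infty]$ such that the chain is trivial for $|w/v|<g_c$ and topological for $w/v<-g_c$.*

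- *If $\theta=0$, then $g_c=\infty$.*
- *If $\theta>0$, then $g_c\le1$, and the chain is also topological for all sufficiently large positive $w/v$.*

*Furthermore $p^*<\vec p_c<1$. For $\alpha\ge2$ and $p<1$, the chain is trivial at every $w/v$.*

Thus, for every $w/v<-1$, the transition in $p$ occurs exactly at $\vec p_c$. The next two theorems test the lines (2). Define

$$\bar U(\alpha)=\Big(\frac{2\alpha}{3-\alpha}\Big)^2\frac{9^{\alpha-1}}{3-2\alpha}.$$

**Theorem 3.** *(a) If $1<\alpha<3/2$ and $p\ge\bar U(\alpha)/\zeta(\alpha)$, then $g_c=1/c$. (b) If $3/2<\alpha<2$, then $g_c>1/c$ for every $p$.*

The range in (a) is nonempty for all $\alpha\le1.2$, and it contains all $p\ge0.2$ at $\alpha=1.1$. Since $\bar U\to1$ as $\alpha\to1$, its lower end is then asymptotic to $p^*$.

**Theorem 4.** *The chain is trivial for $0\le w/v<1/(p+\sqrt c)$. For fixed $p$ and $\epsilon>0$, and $\alpha$ close enough to $1$, it is topological for all $w/v\ge(1+\epsilon)/\sqrt c$.*

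As $\alpha\to1$, the boundary for $w/v>0$ is therefore $w/v\simeq\sqrt{(\alpha-1)/p}$, which tends to zero. The mean-field line instead tends to $1/(p\ln2)$. Between the two, the diluted chain is topological although its average Hamiltonian is trivial.

***Discussion:*** The zero-energy Green function is a sum over oriented paths, with weight $-w/v$ per bond. This explains why the relevant threshold is the oriented one. For $w/v<0$ the paths add coherently, which gives the scale $1/c$. For $w/v>0$ they interfere, and the mean square gives the scale $1/\sqrt c$. The same two scales describe the outlier and the bulk spectrum of sparse directed random graphs [6].

These results revise the phase diagram of Ref. [4] in three ways.

1. There is a true transition. The bulk quantity $\Lambda$ vanishes identically on one side and is positive on the other.
2. The whole FTR is trivial, because $p^*<\vec p_c$ (for $\alpha\ge2$, $\vec p_c=1$). Its low levels are not exponentially small in $L$. Their mean number in the window $|E|<1/L$ is $o(L)$, since $\Lambda\ge0$ forbids an atom of $\mathcal N$ at zero.
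3. The topological region reported for $\alpha>2$ and $p^*<p<1$ does not survive at large $L$. The polarization there takes its $w=0$ value exactly (SM, Sec. VII).

Several tools are borrowed. Theorem 1 adapts the Thouless formula [7] and the Szegő–Kolmogorov prediction formula. Our block construction follows the multiscale idea of Newman and Schulman [1], who proved oriented percolation for $\alpha<2$; we must also control amplitudes and their cancellations. The value $3/2$ is a Harris criterion, and we use the martingale [8] and fractional-moment [9] methods from pinning models. Amit [10] showed that $\vec p_c\ge p^*$ and that $\vec p_c/p^*\to1$ as $\alpha\to1$. The second-moment condition behind Theorem 3(a) is a case of his condition for percolation.

***Outlook:*** We have not determined the value of $\nu$ in the topological phase, the polarization for $\alpha\le2$, or whether the mean-field line is exact at $\alpha=3/2$. For $w/v>0$ and general $\alpha$, we have not shown that the boundary is a single curve. It is also open whether the ground-state energy is singular at the transition.

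---

# Supplemental Material

Set $v=1$ and $t=-w/v$, and call unit cells sites. Write $q_r=p_r(1-p_r)$ and $\bar p(j)=\sum_{r>j}p_r\le C(j+1)^{1-\alpha}$. Let $\deg(a)$ be the number of bonds from $a$ to its right. Let $\mathcal F_x$ be the $\sigma$-field of the bonds inside $[0,x]$.

The block of $H$ that maps $A$ amplitudes to $B$ amplitudes is $D=1-t\xi$. It is upper triangular with unit diagonal. On any finite interval, its inverse has entries

$$G_{xy}(t)=\sum_{\text{oriented paths }x\to y}t^{\,\text{number of bonds}},\qquad G_{xx}=1 .$$

The entry $G_{xy}$ depends only on the bonds inside $[x,y]$. The levels of the open chain are plus and minus the singular values of the restriction $D_L$. Hence

$$1/E_{\min}\ge\max_{1\le x,y\le L}|G_{xy}|\ge1.\tag{S1}$$

## I. Bulk-boundary correspondence

Let $\rho_n=e_n-ta_n$ be row $n$ of $D$ on $\mathbb Z$, where $a_n=\sum_{m>n}\xi_{nm}e_m$. Each row has finite support almost surely.

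On the chain $[n,\infty)$, the $B$ amplitudes of a zero mode vanish by recursion from the edge. The zero modes therefore form the space
$$\mathcal K_n=\{\psi\in\ell^2[n,\infty):\langle\rho_j,\psi\rangle=0\text{ for all }j\ge n\}.$$
Restriction is a bijection $\mathcal K_n\to\mathcal K_{n+1}$. So $\nu=\dim\mathcal K_n$ is a tail variable of the independent rows, and it is almost surely constant.

Let $M_L$ be the Gram matrix of $\rho_1,\dots,\rho_L$, and let $\eta>0$. Gram–Schmidt applied to the vectors $\rho_n\oplus\eta e_n$ gives $\det(M_L+\eta^2)=\prod_n\Delta_{n,L}$, where

$$\Delta_{n,L}=\min_x\Big\{\Big\|\rho_n-\sum_{n<j\le L}x_j\rho_j\Big\|^2+\eta^2(1+\|x\|^2)\Big\}.$$

This quantity lies between $1$ and $\|\rho_n\|^2+\eta^2$. It decreases as $L\uparrow\infty$ and as $\eta\downarrow0$. Its limit is the squared distance from $\rho_n$ to the span of the later rows. That distance squared is $1+t^2\|\mathcal P_{n+1}a_n\|^2$, where $\mathcal P_n$ projects onto $\mathcal K_n$.

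The difference $M_L-D_LD_L^T$ is positive semidefinite. Its trace is $t^2$ times the number of bonds leaving $[1,L]$ to the right, which has mean $o(L)$. The two regularized log-determinants differ by at most this trace divided by $\eta^2$. By stationarity, the limit

$$F(\eta)=\lim_{L\to\infty}\frac1{2L}\,\mathbb E\ln\det(D_LD_L^T+\eta^2)$$

therefore exists.

The finite-size densities of states are even and have bounded second moments. Every limit point $\mathcal N$ thus satisfies $F(\eta)=\frac12\int\ln(E^2+\eta^2)\,d\mathcal N$ for all $\eta$, and this determines $\mathcal N$. Letting $\eta\downarrow0$ gives

$$\Lambda=\tfrac12\,\mathbb E\ln\big(1+t^2\|\mathcal P_1a_0\|^2\big).\tag{S2}$$

If $\nu=0$, then $\Lambda=0$. If $\nu\ge1$, then $t\neq0$, and a nonzero mode has infinite support because $D$ is triangular. Hence $\mathcal P_1e_m\ne0$ for some $m\ge2$. Since $a_0$ is independent of $\mathcal P_1$,
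$$\mathbb E\|\mathcal P_1a_0\|^2\ge\sum_mq_m\,\mathbb E\|\mathcal P_1e_m\|^2>0,$$
and so $\Lambda>0$.

Finally, $\det D_L=1$ gives
$$\det(D_LD_L^T+\eta^2)=\prod_{E_j>0}(1+\eta^2/E_j^2)\ge\eta^2/E_{\min}^2 .$$
Together with (S1), this proves the inequality in Theorem 1. ∎

## II. Criteria for the trivial phase

For $g>0$, define the weight of the paths from $0$ stopped on leaving $[0,R]$, and its threshold:

$$Z_R(g)=g\sum_{0\le a\le R<b}G_{0a}(g)\,\xi_{ab},\qquad g_c=\inf\big\{g:\Pr(\liminf_RZ_R(g)>0)>0\big\}.$$

Here $\inf\emptyset=\infty$, and $Z_R(g)$ is nondecreasing in $g$. Also let $T(t)=\sum_{y\ge0}\mathbb E\,G_{0y}(t)^2$.

**Lemma 1.** *If $|t|<g_c$ or $T(t)<\infty$, then $\nu=0$.*

*Proof.* Solving the zero-mode equations on $[0,R]$ gives, for every $\psi\in\mathcal K_0$,
$$\psi_0=\sum_{b>R}h_R(b)\psi_b,\qquad h_R(b)=t\sum_{a=0}^RG_{0a}\xi_{ab}.$$
In the first case we use $\|h_R\|_2\le Z_R(|t|)$. In the second, independence and Young's inequality give

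$$\mathbb E\|h_R\|_2^2=t^2\,\mathbb E\sum_{b>R}\Big[\Big(\sum_{a\le R}G_{0a}p_{b-a}\Big)^2+\sum_{a\le R}G_{0a}^2q_{b-a}\Big]\le t^2(c^2+c)T .$$

In both cases $\liminf_R\|h_R\|_2<\infty$ almost surely. The $\ell^2$ tail of $\psi$ tends to zero, so $\psi_0=0$. By translation invariance, the same holds at every site. ∎

Let $u(y)=\mathbb E\,G_{0y}(t)$, so that $\sum_yu(y)z^y=1/(1-tp\,\mathrm{Li}_\alpha(z))$. Put $U=\sum_yu(y)^2$ and $\sigma^2=t^2\sum_rq_r\le t^2c$.

**Lemma 2.** *If $\sigma^2U<1$, then $T(t)<\infty$.*

*Proof.* The resolvent identity reads
$$G_{0y}=u(y)+t\sum_{0\le a<b\le y}G_{0a}(\xi_{ab}-p_{b-a})\,u(y-b).$$
The terms are orthogonal in $L^2$. Indeed, of two distinct bonds, one with the largest right end is independent of all other factors in the product. The partial sums $T_R$ of $T$ therefore obey $T_R\le U+\sigma^2UT_R$. ∎

## III. Finite-size criterion for the topological phase

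Let $S=\{y\ge0:|tG_{0y}|\ge4\}$ and $N(R)=|S\cap[0,R]|$.

**Lemma 3.** *Let $1<\alpha<2$ and $\omega=\lceil3/(2-\alpha)\rceil$. There is a constant $Q_*=C(\omega)p^{-1/2}$, independent of $t$, with the following property. If, for some $R\ge1$, $n$ and $\chi$,*

$$\Pr(N(R)\ge n)\ge\chi\qquad\text{and}\qquad\chi^2n\ge Q_*R^{\alpha/2},\tag{S3}$$

*then (4) holds and the chain is topological.*

We use the Kolmogorov–Rogozin inequality [11]. For independent real variables $X_i$ and $\mathcal Q(X)=\sup_x\Pr(x\le X\le x+\lambda)$, it states that
$$\mathcal Q\Big(\sum_iX_i\Big)\le C_0\Big[\sum_i\big(1-\mathcal Q(X_i)\big)\Big]^{-1/2},$$
where $C_0\ge1$ is absolute.

Suppose that $|z_e|\ge z$ on a set $\mathcal B$ of bonds of length at least two. These bonds have $p_e<1/2$. Letting $\lambda\uparrow z$ gives

$$\Pr\Big(\Big|\sum_ez_e\xi_e\Big|<z/2\Big)\le C_0\Big(\sum_{e\in\mathcal B}p_e\Big)^{-1/2},\tag{S4}$$

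whatever the other coefficients are. This bound controls interference.

### A. Joining blocks

Put $\hat G=tG/2$, and fix $n$ and $\Gamma>0$. A site $x$ of an interval $I$ is an *inlet* if $|\hat G_{xy}|\ge e^\Gamma$ for at least $n$ sites $y\in I$. A site $y$ is an *outlet* if this holds for at least $n$ sites $x\in I$. The interval is *$(n,\Gamma)$-good* if it has at least $n$ inlets and at least $n$ outlets. Reflection preserves the law of the bonds and exchanges inlets with outlets.

**Claim.** *Let $d\ge4$ divide $m$, and let $n\ge2$. Suppose that an interval of length $R$ is $(n,\Gamma)$-good with probability at least $1-1/(2d)$. Then an interval of length $mR$ is $\big(mn/(2d),\,(1-3/d)m\Gamma\big)$-good, except with probability at most*

$$e^{-m/(2d^2)}+8m\varepsilon,\qquad\varepsilon=\frac{2C_0(mR)^{\alpha/2}}{n\sqrt p}.\tag{S5}$$

*Proof.* Split the interval into $m$ blocks and condition on the bonds inside each block. By Hoeffding's inequality, except with probability $e^{-m/(2d^2)}$, the good blocks $I_1<\dots<I_{m'}$ number $m'\ge(1-1/d)m$.

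Fix an inlet $x$ of $I_i$. Say that $x$ *reaches* $I_j$ if $|\hat G_{xy}|\ge e^{(j-i+1)\Gamma}$ for at least $n/2$ sites $y\in I_j$. It reaches $I_i$ by definition.

Suppose it reaches $I_{j-1}$. Reveal all bonds with both ends to the left of $I_j$. An oriented path enters $I_j$ only once, so for $y\in I_j$,

$$\hat G_{xy}=2\sum_{a<\min I_j,\ b\in I_j}\hat G_{xa}\,\xi_{ab}\,\hat G_{by}.$$

The coefficients are now fixed, and these $\xi_{ab}$ are unrevealed. If $y$ is an outlet, at least $n^2/2-1\ge n^2/4$ bonds of length at least two have a coefficient of modulus at least $2e^{(j-i+1)\Gamma}$. Each is present with probability at least $p(mR)^{-\alpha}$.

By (S4), a given outlet has $|\hat G_{xy}|<e^{(j-i+1)\Gamma}$ with probability at most $\varepsilon$. By Markov's inequality, $x$ fails to reach $I_j$ with probability at most $2\varepsilon$. Thus $x$ reaches all later good blocks, except with probability $2m\varepsilon$.

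Take $i\le m/d$, and let $I_j$ be among the last $m/d$ good blocks. Then $j-i+1\ge(1-3/d)m$. So an inlet that reaches all these blocks is an inlet for the new parameters. There are at least $mn/d$ candidates. By Markov's inequality, at least half succeed, except with probability $4m\varepsilon$. Reflection gives the outlets. ∎

### B. Iteration

Let $d_k=2^{12\omega+4+k}$ and $m_k=d_k^\omega$. Define

$$R_{k+1}=m_kR_k,\qquad n_{k+1}=\frac{m_kn_k}{2d_k},\qquad\Gamma_{k+1}=(1-3/d_k)m_k\Gamma_k,\qquad Q_k=\frac{n_k}{R_k^{\alpha/2}}.$$

The induction hypothesis has two parts:

- An interval of length $R_k$ is $(n_k,\Gamma_k)$-good with probability at least $1-1/(2d_k)$.
- $Q_k\ge128\,C_0p^{-1/2}d_k^{6\omega+1}$.

For any multiple $m$ of $d_k$ with $m_k\le m\le d_k^{3\omega}$, the bound (S5) is then at most $e^{-d_k/2}+1/(8d_k)\le1/(2d_{k+1})$. Also $Q_{k+1}\ge Q_kd_k^{1/2}/2\ge2^{6\omega+1}Q_k$. Both parts therefore pass to $k+1$. Moreover, $\Gamma_k/R_k\ge\Gamma_0/(2R_0)$ for all $k$.

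For $R_{k+1}\le L<R_{k+2}$, apply the Claim with the largest multiple $m$ of $d_k$ such that $mR_k\le L$. This $m$ lies in the allowed range, and $mR_k\ge L/2$. With probability tending to one, some pair in $[1,L]$ has $\ln|\hat G_{xy}|\ge L\Gamma_0/(4R_0)$. Then (S1) gives (4), and Theorem 1 gives $\Lambda>0$.

### C. Initial scale

Assume (S3), and take $\Gamma_0=\ln2$ and $n_0=\chi n/4$. In a window of length $2R$, each of the first $R$ sites is an inlet with probability at least $\chi$. So with probability at least $\chi/2$, the window has at least $\chi R/2\ge n_0$ inlets. The same holds for outlets.

An interval made of $\lceil(2/\chi)\ln(4d_0)\rceil$ disjoint windows is therefore $(n_0,\Gamma_0)$-good with probability at least $1-1/(2d_0)$. Its length satisfies $R_0\le8R\ln(4d_0)/\chi$. Hence
$$Q_0\ge\frac{\chi^2nR^{-\alpha/2}}{32\ln(4d_0)} .$$
A large enough $C(\omega)$ starts the induction, which proves Lemma 3. ∎

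## IV. Critical line

### A. Spreading of large amplitudes

**Lemma 4.** *Let $1<\alpha<2$ and $t>g_c$. There is $\chi>0$ such that, for every $\gamma<1$, $\Pr(N(R)\ge R^\gamma)\ge\chi$ for all large $R$.*

*Step 1: balls grow subexponentially.* This is known [12], and we include a short proof for oriented paths. Let $d(y)$ be the least number of bonds in an oriented path from $0$ to $y$. Put $b_k=\mathbb E\,|\{y:d(y)\le k\}|<\infty$. Bonds on the two sides of a site are independent, so $b_{k+l}\le b_kb_l$. Hence $b_k=e^{\beta k+o(k)}$ for some $\beta\ge0$.

A path of at most $k$ bonds that ends beyond $k\ell$ contains a bond longer than $\ell$. Therefore
$$b_k\le k\ell+1+\bar p(\ell)\sum_{i+j=k-1}b_ib_j .$$
If $\beta>0$, the choice $\ell=\lceil e^{\beta k/2}\rceil$ gives a contradiction for large $k$. So $\beta=0$.

*Step 2: a first bound on $N(R)$.* Choose $g\in(g_c,t)$. The event $\mathcal E=\{\liminf_R Z_R(g)>0\}$ has positive probability, which we call $2\chi$.

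For $a\notin S$ we have $G_{0a}(g)\le(4/t)(g/t)^{d(a)}$. Since $\deg(a)$ is independent of $d(a)$, Step 1 gives
$$\sum_{a\notin S}G_{0a}(g)\deg(a)<\infty\quad\text{almost surely.}$$
By dominated convergence, the terms of $Z_x(g)$ with $a\notin S$ have a sum that tends to zero as $x\to\infty$.

Let $\mathcal C_x$ be the event that no bond joins $S\cap[0,x]$ to $(x,\infty)$. On $\mathcal E$, only finitely many $\mathcal C_x$ occur. Lévy's zero-one law, applied to $\bigcup_{y\ge x_0}\mathcal C_y$ for each $x_0$, gives

$$\Pr(\mathcal C_x\mid\mathcal F_x)\to0\quad\text{almost surely on }\mathcal E.\tag{S6}$$

If $x\notin S$, all the bonds involved in $\mathcal C_x$ have $p_r<1/2$, so
$$\Pr(\mathcal C_x\mid\mathcal F_x)\ge\exp\Big(-2\sum_{a\in S,\,a<x}\bar p(x-a)\Big).$$
The inner sums, added over $x\le R$, total at most $CN(R)R^{2-\alpha}$.

Suppose that $N(R)\le KR^{\alpha-1}$ with $K$ fixed and $R$ large. Then at least $R/4$ sites of $[R/2,R]$ lie outside $S$. One of them has $\Pr(\mathcal C_x\mid\mathcal F_x)\ge e^{-8CK}$. By (S6), this cannot happen for arbitrarily large $R$. Hence

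$$N(R)/R^{\alpha-1}\to\infty\quad\text{almost surely on }\mathcal E.\tag{S7}$$

*Step 3: improving the exponent.* Let $f(R)$ be the largest integer with $\Pr(N(R)\ge f(R))\ge\chi$. It is nondecreasing and tends to infinity.

Fix a large $m$, and split $(2mR,4mR]$ into $m$ intervals of length $2R$. Given $\mathcal F_{2mR}$, the first half of a given interval receives no bond from $S\cap[0,2mR]$ with probability at most
$$\exp\big[-pN(2mR)\,R\,(4mR)^{-\alpha}\big].$$
By (S7), with probability at least $2\chi-o(1)$, all $m$ first halves receive such a bond. Let $x_i$ be the leftmost receiving site in the $i$th interval.

The windows $[x_i,x_i+R]$ are disjoint, and their internal bonds are unrevealed. Each independently contains, with probability at least $\chi$, at least $f(R)$ sites $y$ with $tG_{x_iy}\ge4$. These sites lie in $S$: all weights are positive, so $tG_{0y}\ge(tG_{0a})(tG_{x_iy})$, where $a\in S$ is joined to $x_i$.

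For large $m$, at least $\chi m/2$ windows succeed with probability at least $3/4$. Hence $f(4mR)\ge(\chi m/2)f(R)$ for all large $R$, and
$$\liminf_{R\to\infty}\frac{\ln f(R)}{\ln R}\ge\frac{\ln(\chi m/2)}{\ln(4m)} .$$
The right side tends to $1$ as $m\to\infty$. ∎

### B. Proof of Theorem 2

Lemma 1 gives triviality for $|t|<g_c$. For $t>g_c$, Lemma 4 with $\gamma>\alpha/2$ gives (S3) at large $R$, so the chain is topological.

Consider the random walk with step law $p_r/c$, and let $\tau_R$ be the number of steps it needs to leave $[0,R]$. Then $\mathbb EZ_R(g)=\mathbb E(gc)^{\tau_R}$. This tends to zero for $g<1/c$, so $g_c\ge1/c$ by Fatou's lemma.

If $\theta=0$, then $Z_R=0$ eventually, so $g_c=\infty$. This covers $\alpha\ge2$ with $p<1$, because there is no infinite cluster when all $p_r<1$ and $\limsup r^2p_r\le1$ [2].

If $\theta>0$, then $Z_R(1)\ge1$ for all $R$ with probability $\theta$, so $g_c\le1$. Fix $R,n,\chi$ satisfying (S3) at $t=2$. Every site counted there is joined to $0$ by a path with at least one bond, and by at most $2^R$ paths. For $|t|\ge2^{R+2}$, the longest paths dominate, giving $|G_{0y}(t)|\ge|t|/2$. So (S3) holds for all such $t$, of either sign.

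At $t=4$, nearest-neighbor bonds alone give $\Pr(N(R)\ge R)\ge p^R$. Thus (S3) holds for a large $R$ and $p$ near $1$, which recovers $\vec p_c<1$. The bound $\vec p_c>p^*$ is proved at the end of Sec. V. ∎

## V. Mean-field line for opposite signs

In this section $u$, $U$ and $\sigma^2$ are evaluated at $t=1/c$. Then $u(y)$ is the probability that the walk above visits $y$, and

$$\sum_{a\le x}u(a)\,\bar p(x-a)=c\qquad\text{for all }x\ge0.\tag{S8}$$

### A. Proof of Theorem 3(a)

Let $z=\varrho e^{ik}$ with $\varrho<1$ and $0<|k|\le\pi$. Put $j=\lceil2\pi/|k|\rceil\le3\pi/|k|$. Abel summation gives $|\sum_{r\ge j}r^{-\alpha}z^r|\le\pi j^{-\alpha}/|k|\le j^{1-\alpha}/2$. Hence
$$\mathrm{Re}\,[\zeta(\alpha)-\mathrm{Li}_\alpha(z)]\ge j^{1-\alpha}\Big(\frac1{\alpha-1}-\frac12\Big).$$
Since $\zeta(\alpha)\le\alpha/(\alpha-1)$,
$$\Big|1-\frac{\mathrm{Li}_\alpha(z)}{\zeta(\alpha)}\Big|\ge\frac{3-\alpha}{2\alpha}\Big(\frac{|k|}{3\pi}\Big)^{\alpha-1}.$$
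Parseval's identity now gives $U\le\bar U(\alpha)\le c$. As $\sigma^2<1/c$, Lemma 2 gives $T(1/c)<\infty$.

At $g=1/c$, with $Z_{-1}=1$,
$$Z_R-Z_{R-1}=G_{0R}\,\big(\deg(R)/c-1\big).$$
So $Z_R$ is a martingale with mean one and $\mathbb EZ_R^2\le1+\sigma^2T$. It converges in $L^2$, and its limit is positive with positive probability. Thus $g_c\le1/c$. ∎

### B. Proof of Theorem 3(b)

For $0<s\le1$ and fixed $R$, let
$$\Phi(s,g)=\sum_{a=0}^R\mathbb E\big[(gG_{0a}(g))^s\big]\,\bar p(R-a).$$
We first show that $\Phi(s,g)<1$ implies $g\le g_c$.

Put $z_x=\mathbb EZ_x(g)^s$, with $z_x=1$ for $x<0$. Split each path at its first bond leaving $[0,R]$, and use subadditivity of the $s$th power. For $x\ge R$ this gives
$$z_x\le\sum_{b>R}k(b)\,z_{x-b},\qquad k(b)=\sum_{a=0}^R\mathbb E[(gG_{0a})^s]\,p_{b-a},$$
where $\sum_bk(b)=\Phi<1$. So $z_x$ is bounded and $\limsup z_x\le\Phi\limsup z_x$. Hence $z_x\to0$, and $\liminf_x Z_x(g)=0$ almost surely.

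Now set $g=1/c$, $X_a=gG_{0a}\,\bar p(R-a)$ and $X=\sum_aX_a$. By (S8), $\Phi(1,g)=\mathbb EX=1$. Since $gG_{0a}\ge X_a/c$, convexity of $x\ln x$ gives

$$\partial_s\Phi(1,g)=\sum_a\mathbb E[X_a\ln(gG_{0a})]\ge\mathbb E[X\ln X]-\ln[c(R+1)].\tag{S9}$$

Let $Y=\sum_{n=0}^{R-2}(\xi_{n,n+2}-p_2)$. The entropy inequality and Hoeffding's lemma give $\mathbb E[X\ln X]\ge\lambda\,\mathbb E[XY]-\lambda^2R/8$ for every $\lambda$. Optimizing,
$$\mathbb E[X\ln X]\ge2\,\mathbb E[XY]^2/R .$$
Only paths that use the bond $(n,n+2)$ correlate with it, so
$$\mathbb E[XY]=(1-p_2)\frac{p_2}{c}\sum_{n\le R-2}u(n).$$
Summing (S8) over $x\le R$ shows that $\sum_{n\le R}u(n)\ge R^{\alpha-1}/C$. Thus $\mathbb E[X\ln X]\ge R^{2\alpha-3}/C'$ for large $R$.

For $\alpha>3/2$, the right side of (S9) is therefore positive at large $R$. Then $\Phi(s,1/c)<1$ for some $s<1$. By continuity this persists for some $g>1/c$, so $g_c>1/c$. ∎

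### C. The oriented threshold exceeds $p^*$

Take $R=2$. As $s\downarrow0$, $\Phi(s,2)$ tends to $\sum_{a\le2}\Pr(G_{0a}(1)>0)\,\bar p(2-a)$.

At $p=p^*$ we have $c=1$. The three probabilities are then $u(0)$, $u(1)$ and $u(2)-p_1^2p_2$, so the sum is below $1$ by (S8). It remains below $1$ for slightly larger $p$. There $g_c\ge2$, which forces $\theta=0$. ∎

## VI. Disorder-induced phase for equal signs

### A. Trivial side

Write $r^{-\alpha}=\mathbb E\,x^{r-1}$, where $-\ln x$ has the Gamma distribution with shape $\alpha$. For $|z|<1$,
$$\mathrm{Re}\,\mathrm{Li}_\alpha(z)=\mathbb E\,\mathrm{Re}\frac z{1-xz}\ge-\mathbb E\frac1{1+x}\ge-1 .$$
For $-1/p<t\le0$, Parseval's identity gives $U\le(1-|t|p)^{-2}$. So $\sigma^2U<1$ when $|t|<1/(p+\sqrt c)$. Lemmas 1 and 2 then give $\nu=0$.

### B. Growth over one window

Let $\phi(z)=1-e^{-z^2/2}$. Take independent Bernoulli variables $\xi_a$ with variances $q_a$, and real numbers $z_a$. For $m>0$ we claim that

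$$\sum_aq_a\phi(z_a)\ge m\quad\Longrightarrow\quad\mathbb E\,\phi\Big(\sum_az_a\xi_a\Big)\ge m-\tfrac32m^2.\tag{S10}$$

For a standard normal variable $\lambda$, we have $\phi(z)=\mathbb E(1-\cos\lambda z)$. Also $|\mathbb E_\xi e^{i\lambda z\xi_a}|\le e^{-q_a(1-\cos\lambda z)}$. Reduce the $q_a$ by a common factor, to values $q_a'$ for which $Y=\sum_aq'_a(1-\cos\lambda z_a)$ has mean $m$. The expectation in (S10) is then at least
$$\mathbb E(1-e^{-Y})\ge m-\tfrac12\mathbb EY^2 .$$
With $y=e^{-z^2/2}$,
$$\mathbb E(1-\cos\lambda z)^2=\tfrac12(1-y)^2(y^2+2y+3)\le3\phi(z)^2 .$$
Minkowski's inequality gives $\mathbb EY^2\le3m^2$, which proves (S10).

Fix $0<\mu\le1/10$ and $0<t_0\le|t|$. Divide $[0,\infty)$ into windows of length $\ell\ge2$. Call a window *$h$-active* if the average of $\phi(G_{0y}/h)$ over it is at least $\mu$. It is then active at every lower level too. Define

$$\tilde c(\ell,J)=\ell\sum_{j=3}^{J+1}q_{j\ell},\qquad\rho=t_0\sqrt{\frac{\tilde c(\ell,J)}{1+4\mu}} .$$

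**Lemma 5.** *Suppose $\rho\ge t_0$. If $J$ consecutive windows are $h$-active, the next one is $\rho h$-active, except with conditional probability at most $e^{-\mu^4\ell/2}$.*

*Proof.* For $y$ in the next window, $G_{0y}/(\rho h)=\sum_{a<y}z_a\xi_{ay}$ with $z_a=tG_{0a}/(\rho h)$. The function $\phi$ is increasing and concave in $z^2$, so $\phi(z_a)\ge(t_0/\rho)^2\phi(G_{0a}/h)$.

If $a$ lies $j$ windows back, with $2\le j\le J$, then $q_{y-a}\ge q_{(j+1)\ell}$. Hence $\sum_aq_{y-a}\phi(z_a)\ge\mu(1+4\mu)$. By (S10),
$$\mathbb E\big[\phi(G_{0y}/(\rho h))\mid\mathcal F_{y-1}\big]\ge\mu+\mu^2 .$$
Azuma's inequality over the $\ell$ sites of the window finishes the proof. ∎

### C. Topological side

Let $\delta=\alpha-1\to0$ and $t_0=(1+\epsilon)/\sqrt c$, which is eventually below $1$. All estimates below are uniform in $|t|\ge t_0$. Choose $k_1,k_2,\mu>0$, with $\mu\le1/10$, such that
$$(1+\epsilon)^2e^{-4k_1}(1-e^{-k_2})>1+4\mu .$$
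Put $W=\lceil e^{k_1/\delta}\rceil$ and $J=\lceil e^{k_2/\delta}\rceil$. Then $J=W^{O(1)}$ and $c\sim p/\delta=O(\ln W)$. Comparing sums with integrals gives
$$\frac{\tilde c(W,W)}c\to e^{-k_1}(1-e^{-k_1}),\qquad\frac{\tilde c(W^4,J)}c\to e^{-4k_1}(1-e^{-k_2}).$$

*Seed.* Condition on the event that the bonds inside $[0,W^2)$ are exactly the nearest-neighbor ones. Its probability is at least $(pe^{-2c})^{W^2}$. On it $G_{0y}=t^y$ for $y<W^2$, so the first $W$ windows of length $W$ are $t_0^{W^2}$-active.

*Filling.* Since $\tilde c(W,W)\to\infty$, Lemma 5 applies with $(\ell,J)$ replaced by $(W,W)$. Each new window lowers the level by at most a factor $t_0$. The total failure probability for the windows in $[0,JW^4)$ is at most $JW^3e^{-\mu^4W/2}\to0$. Outside this failure event, the first $J$ windows of length $W^4$ are $t_0^{2JW^3}$-active.

*Amplification.* Now apply Lemma 5 with $\ell=W^4$. By the choice of constants, $\rho$ tends to a limit above $1$. The level is multiplied by $\rho$ every $J$ windows. Continue up to $R=W^4\lceil e^{W^3}\rceil$. The total failure probability is at most $\lceil e^{W^3}\rceil e^{-\mu^4W^4/2}\to0$.

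After $W^{O(1)}$ windows, the level $h$ exceeds $4/(t_0\sqrt\mu)$. Since $\phi(\sqrt\mu)\le\mu/2$, an $h$-active window has $|G_{0y}|\ge h\sqrt\mu$ on at least a fraction $\mu/2$ of its sites. These sites lie in $S$. Therefore
$$\Pr\big(N(R)\ge\mu R/4\big)\ge\tfrac12(pe^{-2c})^{W^2}=R^{-o(1)} .$$
The constant $Q_*$ stays bounded as $\alpha\to1$, so (S3) holds for small $\delta$. This proves Theorem 4. ∎

## VII. Polarization

MPA define $P$ as the phase of the determinant of $V=e^{i\vartheta\hat X}$ compressed to the occupied states. Here $\hat X$ is the cell position and $\vartheta=2\pi/L$.

Write $D_L=O|D_L|$ with $O$ orthogonal. The occupied states are $(\psi,-O\psi)/\sqrt2$, so the compression is $\frac12(V+O^TVO)$. The ratio
$$\det(V+O^TVO)/\det V$$
is real, because $V^*+O^TV^*O=V^*(V+O^TVO)\,O^TV^*O$.

For $\alpha>2$ and $p<1$, a given cut is crossed by no bond with probability $\prod_r(1-p_r)^r>0$. By the ergodic theorem, almost surely and for all large $L$, the chain splits into decoupled intervals shorter than $L/2$.

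On each such interval, and for $0\le\vartheta\le2\pi/L$, the eigenvalues of $V$ lie in an arc shorter than $\pi$. After multiplication by a phase, both $V$ and $O^TVO$ have positive definite real part, so their sum is invertible. The ratio is positive at $\vartheta=0$ and never vanishes, so it stays positive. Hence $P=\arg\det V$, which is its value at $w=0$. ∎
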